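\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\PP}{\mathcal P}
\newcommand{\lipfree}[1]{\mathcal F(#1)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title[Fixed point free maps without Delta-points]
{Rotund and smooth spaces without Delta-points that fail the weak fixed point property}
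\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every separable Banach space containing $L_1$ has an equivalent norm that is locally uniformly rotund and uniformly G\^ateaux smooth, and for which some nonexpansive self-map of a weakly compact convex set has no fixed point. Thus the weak fixed point property follows neither from strict convexity, nor from the Kadets--Klee property, nor from smoothness. Nor does it follow from the absence of $\Delta$-points in the space and its dual.

The same method gives a locally uniformly rotund dual norm on $\ell_1$ failing the weak$^*$ fixed point property. It also gives rotund and smooth norms failing the fixed point property on every separable non-reflexive space.

Finally, we show that property $\mathfrak D$ does not imply the diametral local diameter two property, and that a separable dual Lipschitz-free space need not have a predual made of locally flat functions.
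\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $B_X$ and $S_X$ are its unit ball and sphere, and $X^*$ is its dual. A \emph{slice} of $B_X$ is a set $S(f,\alpha)=\set{y\in B_X: f(y)>1-\alpha}$ with $f\in S_{X^*}$ and $\alpha>0$. We will compare two kinds of diametral behaviour. The first concerns the unit ball and goes back to \cite{AHLP}.

\begin{defn}
A point $x\in S_X$ is
\begin{enumerate}
\item a \emph{$\Delta$-point} if every slice containing $x$ contains points at distance arbitrarily close to $2$ from $x$;
\item a \emph{$\mathfrak D$-point} if this holds for the slices $S(f,\alpha)$ with $f(x)=1$.
\end{enumerate}
In a dual space, \emph{weak$^*$ $\Delta$-points} are defined by using only weak$^*$ slices.
\end{defn}

The second kind comes from fixed point theory. A map $T\colon K\to K$ is \emph{nonexpansive} if $\norm{Tx-Ty}\le\norm{x-y}$ for all $x,y\in K$.

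\begin{defn}
The space $X$ has the \emph{weak fixed point property} if every nonexpansive self-map of a non-empty weakly compact convex subset of $X$ has a fixed point. Using closed bounded convex sets instead gives the \emph{fixed point property}. Using weak$^*$ compact convex sets in a dual space gives the \emph{weak$^*$ fixed point property}.
\end{defn}

If $X$ fails the weak fixed point property, then it contains a non-trivial weakly compact convex set all of whose points are diametral \cite{Kir65,GK90}. The first such space was found by Alspach \cite{Als81}. It is $L_1=L_1[0,1]$, in which every unit vector is a $\Delta$-point.

Our starting point is the paper \cite{AAL+} by Abrahamsen, Aliaga, Lima, Martiny, Perreau, Proch\'azka and Veeorg. They proved that any infinite dimensional space can be given a $\Delta$-point by renorming. Continuing \cite{ALMP}, they also collected geometric conditions that exclude $\Delta$-points. These conditions closely match the classical sufficient conditions for fixed points. Each of the following rules out $\Delta$-points and implies the weak fixed point property:
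\begin{itemize}
\item uniform non-squareness \cite{GLM06};
\item reflexivity with asymptotic uniform convexity \cite{vDS83} or smoothness \cite{GF97};
\item a shrinking $1$-unconditional basis \cite{Lin85}.
\end{itemize}
The presence of $\Delta$-points cannot by itself destroy the weak fixed point property, since there is a Schur space with the Daugavet property \cite{KW04}. It remains to decide whether their absence guarantees it.

This question contains a more classical one. A locally uniformly rotund space has no $\Delta$-points. Such a space may fail normal structure \cite{ST85}, so Kirk's theorem \cite{Kir65} does not apply to it. As far as we know, it has been open whether every locally uniformly rotund space has the weak fixed point property. The same goes for strictly convex spaces, smooth spaces, and spaces with the Kadets--Klee property. The recent progress we are aware of has been in the positive direction: the property has been established for reflexive spaces \cite{OAI26}, then for spaces with the Radon--Nikod\'ym property (see \cite[Section~6]{Pre26}), and for all renormings of $c_0$ \cite{Pre26}.

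Our main result, Theorem~\ref{thm:weak}, answers all of these questions negatively.

\begin{thm*}
Every separable Banach space that contains an isomorphic copy of $L_1$ has an equivalent norm that is locally uniformly rotund, is uniformly G\^ateaux smooth, and fails the weak fixed point property. For this norm, neither the space nor its dual has a $\Delta$-point.
\end{thm*}

Alspach's map is an isometry. In a strictly convex space an isometry on a convex set is affine, so it has a fixed point when the set is weakly compact. We therefore need a map with some room to spare. The amount of room cannot be uniform, by the contraction principle. We construct a fixed point free map $T$ and two equivalent norms $N_-\le N_+$ such that
\[
N_+(Tx-Ty)\le N_-(x-y).
\]
Then $T$ is nonexpansive for \emph{every} norm between $N_-$ and $N_+$. The two norms differ at every non-zero vector, and their duals differ at every non-zero functional.

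In Section~\ref{sec:gap} we show that a generic norm between two such norms is rotund and smooth. In Section~\ref{sec:map} we construct $T$, $N_-$ and $N_+$ in an abstract setting. Section~\ref{sec:renorm} contains the proof of the theorem above, and its counterparts for weak$^*$ compact sets (Theorem~\ref{th:wstar}) and for bounded sets (Theorem~\ref{thm:bounded}). It also contains a dichotomy for Lipschitz-free spaces (Corollary~\ref{cor:free}).

Section~\ref{sec:further} is independent of the rest. There we separate property $\mathfrak D$ from the diametral local diameter two property. We also use a $\Delta$-point to disprove the conjecture on locally flat preduals recorded in \cite[Remark~2.2]{AAL+}.

Several ingredients have precedents.
\begin{itemize}
\item Our basic maps in $L_1$ are a variant of Alspach's.
\item Burns, Lennard and Sivek \cite{BLS14} averaged the iterates of Alspach's map and obtained a fixed point free map that strictly decreases distances. We need more, namely a bound by a smaller \emph{norm}.
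\item Series of commuting projections were used by Fonf, Lin and Wojtaszczyk \cite{FLW01} to build operators that are not mean ergodic.
\item Weighted suprema of tail seminorms appear in \cite{DJLT97}, and Lin \cite{Lin08} used them to \emph{obtain} the fixed point property.
\item The category argument in Section~\ref{sec:gap} is that of Fabian, Zaj\'{\i}\v{c}ek and Zizler \cite{FZZ82}.
\end{itemize}

\subsection*{Notation}
For a norm $q$ on $X$ we write $q^*$ for the dual norm, and
\[
Q_q(x,y):=2q(x)^2+2q(y)^2-q(x+y)^2 .
\]
We have $Q_q(x,y)\ge(q(x)-q(y))^2$. Moreover, $Q_q$ depends linearly on $q^2$.

The norm $q$ is \emph{locally uniformly rotund} (LUR) if $Q_q(x,x_n)\to0$ implies $x_n\to x$. The dual norm is \emph{weak$^*$ uniformly rotund} (W$^*$UR) if, for bounded sequences in $X^*$, the condition $Q_{q^*}(f_n,g_n)\to0$ implies that $f_n-g_n\to0$ weak$^*$. By \cite[Theorem~II.6.7]{DGZ}, this happens exactly when $q$ is \emph{uniformly G\^ateaux smooth} (UG).

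We use two more standard facts from \cite{DGZ}. Every separable space has an equivalent LUR norm, and on a separable dual space this norm can be taken to be a dual norm (Theorem~II.2.6). An equivalent norm on a subspace extends to an equivalent norm on the whole space (Lemma~II.8.1).

\section{Rotund and smooth norms between two given norms}
\label{sec:gap}

We begin with the link to $\Delta$-points.

\begin{lem}\label{lem:nodelta}
If $X$ is LUR, then it has no $\mathfrak D$-points, and hence no $\Delta$-points. If $X$ is UG, then $X^*$ has no weak$^*$ $\Delta$-points, and hence no $\Delta$-points.
\end{lem}

\begin{proof}
In a LUR space, each $x\in S_X$ is strongly exposed by any of its norming functionals. This gives the first assertion.

For the second, let $f\in S_{X^*}$ and pick $x\in S_X$ with $f(x)>1/2$. Suppose that $g_n\in B_{X^*}$ satisfy $g_n(x)>1/2$ and $\norm{f-g_n}\to2$. Since the dual norm is W$^*$UR, $f+g_n\to0$ weak$^*$. This is impossible because $(f+g_n)(x)>1$.
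\end{proof}

\begin{defn}
Two equivalent norms $N_-\le N_+$ on $X$ form a \emph{gap} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $N_-(x)<N_+(x)$ for every $x\ne0$;
\item\label{G2} the set of all $v\in X$ such that $N_-(x+v)\le1$ whenever $N_+(x)\le1$ has dense linear span.
\end{enumerate}
\end{defn}

Note that the ratio $N_+/N_-$ is allowed to come arbitrarily close to $1$.

\begin{thm}\label{thm:gap}
Let $N_-\le N_+$ be a gap on a separable Banach space $X$. Then there is a norm $q$ with $N_-\le q\le N_+$ that is both LUR and UG. If $X$ is a dual space and $N_-$, $N_+$ are dual norms, then $q$ can be chosen to be a dual norm.
\end{thm}

Let $\PP$ be the set of all norms $q$ with $N_-\le q\le N_+$. In the dual case, let $\PP$ consist only of the weak$^*$ lower semicontinuous ones. We first obtain the two properties separately.

\begin{lem}\label{lem:lur}
The set $\PP$ contains a LUR norm $q_0$.
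\end{lem}

\begin{proof}
Let $\rho\le N_+$ be an equivalent LUR norm, which we take to be a dual norm in the dual case. For $j\in\N$ put
\[
r_j^2:=(1-2^{-j})N_+^2+2^{-j}\rho^2,\qquad s_j:=\max\set{N_-,r_j},
\]
and let $q_0^2:=\sum_{j\ge1}2^{-j}s_j^2$. Each $s_j$ belongs to $\PP$, and so does $q_0$.

Assume that $Q_{q_0}(x,x_n)\to0$. If $x=0$, then clearly $x_n\to0$. Otherwise, \ref{G1} provides $j$ with $c:=r_j(x)>N_-(x)$. Since $Q_{s_j}(x,x_n)\to0$, we have
\[
s_j(x_n)\to c\quad\text{and}\quad s_j(x+x_n)\to2c .
\]
On the other hand, $\limsup_nN_-(x+x_n)\le N_-(x)+c<2c$. Hence $r_j(x+x_n)\to2c$. As $\limsup_nr_j(x_n)\le c$, it follows that $Q_{r_j}(x,x_n)\to0$. Finally $Q_{r_j}\ge2^{-j}Q_\rho$, so $x_n\to x$.
\end{proof}

\begin{lem}\label{lem:ug}
The set $\PP$ contains a norm $q_1$ such that $q_1^*$ is W$^*$UR.
\end{lem}

\begin{proof}
Choose a sequence $(v_j)$ with dense linear span in the set described in \ref{G2}. It is bounded, since $N_-(v_j)\le1$. If $f\in X^*$ and $N_+(x)\le1$, then $f(x+v_j)\le N_-^*(f)$. Take the supremum over $x$, and do the same for $-f$. This gives
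\[
N_+^*(f)+|f(v_j)|\le N_-^*(f).
\]
Consequently the formula
\[
q_1^*(f)^2:=N_+^*(f)^2+\sum_{j\ge1}2^{-j}f(v_j)^2
\]
defines a weak$^*$ lower semicontinuous norm between $N_+^*$ and $N_-^*$. It is therefore dual to a norm $q_1$ with $N_-\le q_1\le N_+$.

In the dual case, the unit ball of $q_1$ is
\[
\Big\{x+\sum_j2^{-j}t_jv_j:\ N_+(x)^2+\sum_j2^{-j}t_j^2\le1\Big\},
\]
which is weak$^*$ compact. So $q_1\in\PP$ in both cases.

Lastly, $Q_{q_1^*}(f,g)\ge\sum_j2^{-j}(f-g)(v_j)^2$. A bounded sequence of functionals that tends to $0$ on each $v_j$ is weak$^*$ null. Hence $q_1^*$ is W$^*$UR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $q,r\in\PP$ put
\[
d(q,r):=\sup_{x\in B_X}|q(x)^2-r(x)^2|,\qquad
d^*(q,r):=\sup_{f\in B_{X^*}}|q^*(f)^2-r^*(f)^2|.
\]
The metric space $(\PP,d)$ is complete. The members of $\PP$ are uniformly equivalent, and $q\le\lambda r$ if and only if $r^*\le\lambda q^*$. Hence $d$ and $d^*$ are equivalent metrics.

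For $r\in\PP$ and $\theta\in(0,1)$ define norms $r_\theta$ and $r^\theta$ by
\[
(r_\theta)^2=(1-\theta)r^2+\theta q_0^2,\qquad
((r^\theta)^*)^2=(1-\theta)(r^*)^2+\theta(q_1^*)^2 .
\]
Both belong to $\PP$. For $r^\theta$ in the dual case, observe that its unit ball is the weak$^*$ compact set
\[
\set{(1-\theta)x+\theta y:\ (1-\theta)r(x)^2+\theta q_1(y)^2\le1}.
\]
Both norms tend to $r$ as $\theta\to0$. So, for each $n\in\N$, the sets
\begin{align*}
U_n&:=\set{q\in\PP: d(q,r_\theta)<\theta^2\text{ for some }r\in\PP,\ \theta<1/n},\\
V_n&:=\set{q\in\PP: d^*(q,r^\theta)<\theta^2\text{ for some }r\in\PP,\ \theta<1/n}
\end{align*}
are open and dense. By Baire's theorem there is $q\in\bigcap_n(U_n\cap V_n)$.

Suppose that $Q_q(x,x_m)\to0$. Then $x$ and all the $x_m$ lie in $CB_X$ for some $C$. If $d(q,r_\theta)<\theta^2$, then
\[
\theta\,Q_{q_0}(x,x_m)\le Q_{r_\theta}(x,x_m)\le Q_q(x,x_m)+8C^2\theta^2 .
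\]
Thus $\limsup_mQ_{q_0}(x,x_m)\le8C^2\theta$ for arbitrarily small $\theta$. It follows that $x_m\to x$, so $q$ is LUR.

The same computation with $V_n$ shows that, for bounded sequences, $Q_{q^*}(f_m,g_m)\to0$ implies $Q_{q_1^*}(f_m,g_m)\to0$. Hence $q^*$ is W$^*$UR.
\end{proof}

\section{A map that is nonexpansive for all norms in a gap}
\label{sec:map}

Our maps are built from the following data.

\begin{defn}
A \emph{tower} in a Banach space $Y$ consists of a non-empty closed bounded convex set $K\subset Y$, linear operators $E_k\colon Y\to Y$ for $k\ge0$, and maps $R_n\colon K\to K$ for $n\ge1$, such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $E_0=I$, $\norm{E_k}\le1$ for all $k$, and the subspace
\[
Y_0:=\set{y\in Y:E_ky=0\text{ for all large }k}
\]
is dense;
\item\label{T2} for $x\in K$ we have $E_kR_nx=R_nx$ if $k<n$, and $E_kR_nx=E_kx$ if $k\ge n$;
\item\label{T3} $\norm{R_nx-R_ny}\le\norm{E_n(x-y)}$ for all $x,y\in K$;
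\item\label{T4} $\inf\set{\norm{R_nx}:n\in\N,\ x\in K}>0$.
\end{enumerate}
The \emph{map of the tower} is $T:=\sum_{n\ge1}2^{-n}R_n\colon K\to K$.
\end{defn}

One can think of $E_n$ as erasing the first $n$ coordinates, and of $R_n$ as then refilling the $n$-th coordinate so as to produce a large vector. By \ref{T1}, $E_ky\to0$ for every $y\in Y$. By \ref{T2},
\begin{equation}\label{eq:ET}
E_kTx=(1-2^{-k})E_kx+\sum_{n>k}2^{-n}R_nx\qquad(x\in K,\ k\ge0).
\end{equation}
The main theorem of this section is the following.

\begin{thm}\label{thm:tower}
Let $X$ be a separable Banach space and let $Y$ be a closed subspace that, in some equivalent norm, contains a tower. Then the map $T$ of the tower has no fixed point, and there is a gap $N_-\le N_+$ on $X$ such that
\begin{equation}\label{eq:main}
N_+(Tx-Ty)\le N_-(x-y)\qquad(x,y\in K).
\end{equation}
In particular, $T$ is nonexpansive for an equivalent norm on $X$ that is LUR and UG.
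\end{thm}

Extending the norm of $Y$, we may assume that $Y$ contains the tower in the norm inherited from $X$. To pass from $Y$ to $X$ we use an argument in the spirit of Sobczyk's theorem.

\begin{lem}\label{lem:extend}
There are seminorms $p_k\le3\norm{\cdot}$ on $X$, for $k\ge0$, such that:
\begin{enumerate}
\item $p_0$ is an equivalent norm;
\item $p_k(y)=\norm{E_ky}$ for all $y\in Y$;
\item the subspace $X_0:=\set{x\in X:p_k(x)=0\text{ for all large }k}$ is dense.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\subset X$ be a finite dimensional subspace with $G\cap Y=\set0$. We claim that, for all large $k$,
\begin{equation}\label{eq:sob}
\norm{E_ku}\le3\norm{u-v}\qquad(u\in Y,\ v\in G).
\end{equation}
The set $\set{v\in G:\dist(v,Y)\le1}$ is compact. Take a finite $\frac14$-net $(v_i)$ in it, and choose $u_i\in Y$ with $\norm{u_i-v_i}\le\frac54$. For large $k$ we have $\norm{E_ku_i}\le\frac12$ for all $i$. If $u\in Y$, $v\in G$ and $\norm{u-v}\le1$, then $\norm{u-u_i}\le\frac52$ for some $i$. Hence $\norm{E_ku}\le3$, and the claim follows by homogeneity.

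Choose finite dimensional subspaces $\set0=G_0\subset G_1\subset\cdots$ such that $G_j\cap Y=\set0$ for all $j$ and $Y+\bigcup_jG_j$ is dense in $X$. Choose $0=k_0<k_1<\cdots$ so that \eqref{eq:sob} holds for $G=G_j$ whenever $k\ge k_j$. For $k_j\le k<k_{j+1}$ define
\[
p_k(x):=\inf\set{\norm{E_ky}+3\norm{x-y-v}:y\in Y,\ v\in G_j}.
\]
Then $p_k\le3\norm{\cdot}$ and $p_0\ge\norm{\cdot}$.

Let $x\in Y$. Taking $y=x$ and $v=0$ gives $p_k(x)\le\norm{E_kx}$. The reverse inequality follows from \eqref{eq:sob} applied to $u=x-y$. Finally, $X_0$ contains $Y_0+\bigcup_jG_j$, which is dense.
\end{proof}

When $X=Y$, we simply take $p_k:=\norm{E_k\,\cdot\,}$.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Suppose that $Tx=x$. Then \eqref{eq:ET} gives
\[
2^{-k}E_kx=\sum_{n>k}2^{-n}R_nx\qquad(k\ge0).
\]
Subtracting two consecutive identities, we get $R_kx=2E_{k-1}x-E_kx$ for $k\ge1$. The right-hand side tends to $0$, which contradicts \ref{T4}. So $T$ has no fixed point.

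Fix numbers $0<\gamma_0<\gamma_1<\cdots<1$ and define $\beta_k$ by
\[
\frac1{\beta_k}:=\frac{1-2^{-k}}{\gamma_k}+\frac{2^{-k}}{\gamma_{k+1}}\qquad(k\ge0).
\]
Then $\gamma_k<\beta_k\le\gamma_{k+1}$. With $(p_k)$ as in Lemma~\ref{lem:extend}, put
\[
N_-(x):=\sup_{k\ge0}\gamma_kp_k(x),\qquad N_+(x):=\sup_{k\ge0}\beta_kp_k(x).
\]
These are equivalent norms on $X$, and $N_-\le N_+$.

Let us check that they form a gap. The seminorms $p_k$ are equicontinuous and $X_0$ is dense, so $p_k(x)\to0$ for every $x\in X$. If $x\ne0$, the supremum defining $N_-(x)$ is therefore attained at some $k$, and
\[
N_-(x)=\gamma_kp_k(x)<\beta_kp_k(x)\le N_+(x).
\]
This is \ref{G1}.

If $v\in X_0$, then $p_k(v)\neq0$ for only finitely many $k$. So there is $t>0$ such that $\gamma_k/\beta_k+t\gamma_kp_k(v)\le1$ for all $k$. It follows that $N_-(x+tv)\le1$ whenever $N_+(x)\le1$. This gives \ref{G2}.

Now let $x,y\in K$ and $z:=x-y$. By \eqref{eq:ET} and \ref{T3}, for each $k\ge0$,
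\begin{align*}
p_k(Tx-Ty)&\le(1-2^{-k})p_k(z)+\sum_{n>k}2^{-n}p_n(z)\\
&\le\Big(\frac{1-2^{-k}}{\gamma_k}+\frac{2^{-k}}{\gamma_{k+1}}\Big)N_-(z)=\frac{N_-(z)}{\beta_k}.
\end{align*}
This proves \eqref{eq:main}. If $q$ is the norm given by Theorem~\ref{thm:gap}, then
\[
q(Tx-Ty)\le N_+(Tx-Ty)\le N_-(x-y)\le q(x-y).\qedhere
\]
\end{proof}

\section{Renormings without $\Delta$-points and without fixed points}
\label{sec:renorm}

We now exhibit three towers, one for each version of the fixed point property.

\subsection{Weakly compact sets}

\begin{thm}\label{thm:weak}
Let $X$ be a separable Banach space containing an isomorphic copy of $L_1$. Then $X$ has an equivalent norm such that:
\begin{enumerate}
\item $X$ is LUR and UG;
\item $X$ has no $\mathfrak D$-points and $X^*$ has no weak$^*$ $\Delta$-points;
\item $X$ fails the weak fixed point property.
\end{enumerate}
\end{thm}

\begin{proof}
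Let $\Omega:=[-1,1]^{\N}$, with coordinates $s_1,s_2,\ldots$ and with the product of the normalized Lebesgue measures. Then $L_1(\Omega)$ is isometric to $L_1$. By Theorem~\ref{thm:tower} and Lemma~\ref{lem:nodelta}, it is enough to find a tower with $K$ weakly compact in
\[
Y:=\Big\{x\in L_1(\Omega):\int x=0\Big\}.
\]

Let $K:=\set{x\in Y:|x|\le1\text{ a.e.}}$. This set is closed, convex and uniformly integrable, so it is weakly compact. Let $E_k$ be the operator that integrates out the variables $s_1,\ldots,s_k$. For $x\in K$ define
\[
R_nx:=\sign(E_nx-s_n).
\]

Condition \ref{T1} holds because the functions of mean zero that depend on finitely many variables are dense in $Y$. For $c,c'\in[-1,1]$ we have
\begin{gather}
\frac12\int_{-1}^1\sign(c-s)\,ds=c,\label{eq:mean}\\
\frac12\int_{-1}^1|\sign(c-s)-\sign(c'-s)|\,ds=|c-c'|.\label{eq:dist}
\end{gather}
The function $E_nx$ takes values in $[-1,1]$ and depends only on $s_{n+1},s_{n+2},\ldots$. Hence $R_nx$ depends only on $s_n,s_{n+1},\ldots$, and \eqref{eq:mean} gives $E_nR_nx=E_nx$. This shows that $R_nx\in K$ and that \ref{T2} holds.

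By \eqref{eq:dist} and Fubini's theorem, $\norm{R_nx-R_ny}_1=\norm{E_n(x-y)}_1$, which is \ref{T3}. Finally $|R_nx|=1$ almost everywhere, which gives \ref{T4}.
\end{proof}

\begin{rem}
{\ }
\begin{enumerate}[label=(\alph*)]
\item Take $X=Y$ and $\gamma_0=1-\eps$ in the construction. The resulting norm $q$ satisfies
\[
(1-\eps)\norm{\cdot}_1\le q\le\norm{\cdot}_1 .
\]
By \ref{T3}, the map $T$ is also nonexpansive for $\norm{\cdot}_1$. That norm has the Daugavet property on the hyperplane $Y$. So a single fixed point free map is nonexpansive for a norm in which all unit vectors are $\Delta$-points, and for arbitrarily close norms in which none is.
\item One cannot replace LUR by uniform rotundity in every direction, since the latter implies normal structure \cite{DJS71}. In the space of Theorem~\ref{thm:weak}, it is the dual that is uniformly rotund in every direction.
\end{enumerate}
\end{rem}

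For Lipschitz-free spaces we obtain a complete description.

\begin{cor}\label{cor:free}
For a separable metric space $M$, the following are equivalent:
\begin{enumerate}
\item the completion of $M$ is purely $1$-unrectifiable;
\item $\lipfree M$ has the weak fixed point property in every equivalent norm;
\item $\lipfree M$ has the weak fixed point property in every equivalent norm for which neither the space nor its dual has a $\Delta$-point.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem~C]{AGPP}, the space $\lipfree M$ has the Schur property when (i) holds, and it contains $L_1$ when (i) fails. In a Schur space weakly compact sets are compact, so (i) implies (ii) by Schauder's theorem. Clearly (ii) implies (iii). By Theorem~\ref{thm:weak}, (iii) implies (i).
\end{proof}

\subsection{Weak$^*$ compact sets}

The uniform weak$^*$ Kadets--Klee property implies the weak$^*$ fixed point property \cite{vDS83}. The weak$^*$ Kadets property is enough to exclude $\mathfrak D$-points in the predual and weak$^*$ $\Delta$-points in the dual \cite[Section~5.1]{AAL+}. Our next result shows that it is not enough for fixed points.

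\begin{thm}\label{th:wstar}
There is an equivalent norm on $c_0$ whose dual norm on $\ell_1$ is LUR and UG, and fails the weak$^*$ fixed point property, even for affine maps. In particular, this norm on $c_0$ is Fr\'echet smooth, and neither $c_0$ nor $\ell_1$ has a $\Delta$-point.
\end{thm}

\begin{proof}
Put $\sigma(x):=\sum_ix_i$ for $x\in\ell_1$. We start from the norm used by Lim \cite{Lim80},
\[
|x|:=\sup_{A\subset\N\text{ finite}}\Big|\sum_{i\in A}x_i\Big|=\frac12\big(\norm x_1+|\sigma(x)|\big).
\]
It is weak$^*$ lower semicontinuous on $\ell_1=c_0^*$.

Let $K:=\set{x\in\ell_1:x\ge0,\ \sigma(x)\le1}$, which is weak$^*$ compact. Let $E_k$ replace the first $k$ coordinates by $0$, and set
\begin{equation}\label{eq:affine}
R_nx:=E_nx+\big(1-\sigma(E_nx)\big)e_n .
\end{equation}
Conditions \ref{T1} and \ref{T2} are immediate, and $|R_nx|=1$ for $x\in K$. If $z=x-y$, then $R_nx-R_ny=E_nz-\sigma(E_nz)e_n$. This vector has sum $0$, so its norm is
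\[
\tfrac12\big(\norm{E_nz}_1+|\sigma(E_nz)|\big)=|E_nz|.
\]
Thus we have a tower, and its map is affine.

The seminorms $p_k=|E_k\,\cdot\,|$ are weak$^*$ lower semicontinuous. So the norms $N_-$ and $N_+$ in the proof of Theorem~\ref{thm:tower} are dual norms, and the dual case of Theorem~\ref{thm:gap} applies.

A space with LUR dual is Fr\'echet smooth, and a dual LUR norm has the weak$^*$ Kadets property. The assertion on $\Delta$-points follows from \cite[Theorem~5.6]{AAL+} and the discussion after it.
\end{proof}

\subsection{Bounded sets}

The third tower is an affine variant of the construction in \cite{FLW01}. What is new here is the geometry of the resulting norm.

\begin{thm}\label{thm:bounded}
Every separable non-reflexive Banach space has an equivalent LUR and UG norm that fails the fixed point property, even for affine maps.
\end{thm}

\begin{proof}
By Pe{\l}czy\'nski's theorem \cite{Pel62}, there are a bounded basic sequence $(e_i)_{i\ge1}$ in $X$ and $\sigma\in X^*$ with $\sigma(e_i)=1$ for all $i$. Let $Y$ be the closed span of $(e_i)$, let $E_k$ be its tail projections, and put $e_0:=0$. The formula
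\[
|z|:=\sup_{0\le j\le k}\norm{E_kz-\sigma(E_kz)e_j}
\]
defines an equivalent norm on $Y$. Since $E_kE_m=E_{\max\set{k,m}}$, we have $|E_mz|\le|z|$ for all $m$.

Let $K:=\set{\sum_it_ie_i:t_i\ge0,\ \sum_it_i\le1}$, which is the closed convex hull of $\set{e_i:i\ge0}$. Define $R_n$ by \eqref{eq:affine}. Then \ref{T1} and \ref{T2} hold, and \ref{T4} holds because $\sigma(R_nx)=1$.

For \ref{T3}, let $z=x-y$ and $w:=R_nx-R_ny=E_nz-\sigma(E_nz)e_n$. We compare the terms in the supremum defining $|w|$ with those defining $|E_nz|$. If $k<n$, then $E_kw=w$ and $\sigma(w)=0$. So each such term equals $\norm w$, which is the term $j=k=n$ for $E_nz$. If $k\ge n$, then $E_kw=E_kE_nz$, so the terms coincide. Hence $|w|\le|E_nz|$, and Theorem~\ref{thm:tower} applies.
\end{proof}

Combined with \cite{OAI26}, this shows that a separable space is reflexive if and only if all its equivalent LUR and UG norms have the fixed point property. We do not know whether the role of $L_1$ in Theorem~\ref{thm:weak} can be removed in the same way.

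\begin{quest}
Suppose that a separable Banach space fails the weak fixed point property. Does it have an equivalent strictly convex norm that also fails this property?
\end{quest}

\section{Two further results on $\Delta$-points}
\label{sec:further}

\subsection{Property $\mathfrak D$}

A space has \emph{property $\mathfrak D$} if all its unit vectors are $\mathfrak D$-points. It has the \emph{diametral local diameter two property} if they are all $\Delta$-points. The question whether these properties coincide goes back to \cite{AHLP}, and we are not aware of an earlier answer.

\begin{prop}
The space $X=L_1\oplus L_1$ with the norm
\[
\norm{(u,v)}:=\max\Big\{\norm u_1,\ \Big|\int u\Big|+\norm v_1\Big\}
\]
has property $\mathfrak D$, but it fails the diametral local diameter two property.
\end{prop}

\begin{proof}
Let $x=(u,v)\in S_X$. Let $f=(g,h)\in L_\infty\oplus L_\infty$ satisfy $\norm f=f(x)=1$. Given a small $\eps>0$, we will find $y\in B_X$ with $f(y)=1$ and $\norm{x-y}\ge2-2\eps$.

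Assume first that $\norm u_1=1$. By Lyapunov's convexity theorem, there is a set $A$ over which the integrals of $|u|$, $u$ and $gu$ equal $\eps$ times their total integrals. Then $y:=(\eps^{-1}u\chi_A,v)$ has the required properties.

Assume now that $\norm u_1<1$. Near $x$, the norm agrees with the seminorm $r(u',v'):=|\int u'|+\norm{v'}_1$. So $f$ is a subgradient of $r$ at $x$, and hence $|f|\le r$. From $f(x)=r(x)$ we get $hv=|v|$ almost everywhere. Also $\norm v_1=1-|\int u|>0$.

Choose a set $A$ with $\int_A|v|=\eps$, and put $y:=(0,\eps^{-1}v\chi_A)$. Then $\norm y=f(y)=1$, and
\[
\norm{x-y}\ge\Big|\int u\Big|+\norm v_1+1-2\eps=2-2\eps .
\]
Thus $X$ has property $\mathfrak D$.

Finally, let $x:=(\frac12,\frac12)\in S_X$ be a pair of constant functions. It belongs to the slice $\set{(u,v)\in B_X:\int u>\frac14}$. If $y=(u,v)$ is in this slice and $a:=\int u$, then $\norm v_1\le1-a$. Therefore
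\[
\norm{x-y}\le\max\set{\tfrac32,\ |\tfrac12-a|+\tfrac32-a}=\tfrac32 ,
\]
so $x$ is not a $\Delta$-point.
\end{proof}

\subsection{Locally flat preduals}

Let $M$ be a pointed metric space, let $\delta\colon M\to\lipfree M$ be the canonical isometry, and write $m_{xy}:=(\delta(x)-\delta(y))/d(x,y)$. A function $f$ is \emph{locally flat at $p$} if $(f(x)-f(y))/d(x,y)\to0$ as $x,y\to p$.

The conjecture in \cite[Remark~2.2]{AAL+} states that every separable dual Lipschitz-free space has a predual consisting of locally flat functions. We show that an extreme $\Delta$-molecule prevents this.

\begin{prop}\label{prop:flat}
Assume that $m_{qp}$ is both a $\Delta$-point and an extreme point of $B_{\lipfree M}$. Let $Z\subset\Lip_0(M)$ be an isometric predual of $\lipfree M$. If $f\in Z$ is locally flat at $p$, then $f(p)=f(q)$. In particular, some element of $Z$ is not locally flat.
\end{prop}

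\begin{proof}
Put $D:=d(p,q)$ and fix $t\in(0,1)$. By \cite[Theorem~6.7]{AAL+}, the points $p$ and $q$ can be joined by finite chains with arbitrarily small steps and with length arbitrarily close to $D$. So there are $x_n\in M$ with
\[
d(p,x_n)\to tD\quad\text{and}\quad d(x_n,q)\to(1-t)D .
\]
Let $\mu$ be a $\sigma(\lipfree M,Z)$-cluster point of $(\delta(x_n))$. Then $\norm{\mu-\delta(p)}\le tD$ and $\norm{\delta(q)-\mu}\le(1-t)D$. Since
\[
m_{qp}=t\,\frac{\mu-\delta(p)}{tD}+(1-t)\,\frac{\delta(q)-\mu}{(1-t)D}
\]
is extreme, we have $\mu-\delta(p)=tD\,m_{qp}$. This determines $\mu$, so $\delta(x_n)\to\mu$ weak$^*$. Hence, for $f\in Z$,
\[
\frac{f(x_n)-f(p)}{d(x_n,p)}\longrightarrow\frac{f(q)-f(p)}{D}.
\]
If $f$ is locally flat at $p$, we let $t\to0$ and get $f(q)=f(p)$. The last assertion follows because $Z$ separates the points of $\lipfree M$.
\end{proof}

\begin{cor}
There is a separable dual Lipschitz-free space with no isometric predual consisting of locally flat functions.
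\end{cor}

\begin{proof}
Let $\mathcal M$ be Veeorg's space \cite{Vee23}, with its points $p=(0,0)$ and $q=(1,0)$, as described in \cite[Section~2]{AAL+}. The space $\lipfree{\mathcal M}$ is a separable dual \cite[Theorem~2.1]{AAL+}. The molecule $m_{qp}$ is a Daugavet point \cite{Vee23}, hence a $\Delta$-point.

Every other point $z=(a,b)$ of $\mathcal M$ has $b>0$, and
\[
d(p,z)+d(z,q)=1+2b>d(p,q).
\]
As $\mathcal M$ is complete, $m_{qp}$ is an extreme point by \cite[Theorem~1.1]{AP20}. Now apply Proposition~\ref{prop:flat}.
\end{proof}

\end{document}
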